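# How heavy is a solvated impurity? The exact mass exponent of the damped Brazovskii polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain, with proof, the leading exponential behavior of the effective mass of an impurity coupled to a damped Landau-Brazovskii field. The result holds uniformly deep inside the self-trapping region, down to zero temperature. The impurity forms a Gaussian cloud that swells on cooling and dissolves at an exponentially small temperature. At every coupling, the zero-temperature mass has an essential singularity as the gap of the field closes.

A dissolved particle drags a distortion of the solvent along with it, and its inertia is the simplest measure of that distortion. Landau suggested that the distortion can trap the particle [1], and Feynman's variational method [2] became the standard way to estimate the resulting mass. Dissipation makes the problem harder. An Ohmic environment [3] remembers the position of the particle through an interaction that decays only as the inverse square of imaginary time, so fluctuations on all time scales contribute.

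Condensates in pumped cavities, described by a quantum Landau-Brazovskii theory [4], were proposed as a model solvent by Shadkhoo and Bruinsma [5]. Using a two-parameter Gaussian trial action, they found a jump to a self-trapped state at a coupling $\alpha_c\propto\sqrt{\chi\Gamma}$, in the notation below. They reported that the mass then grows with inverse temperature roughly as $a_1\beta+a_2\beta^2$. For a particle in an electron liquid, Guinea [6] had instead argued from a self-consistent Gaussian approximation that the mass is finite and exponentially large in the coupling, without fixing the constant in the exponent. Rigorous bounds of Betz, Schmidt and Sellke give a polynomially large mass for bounded unimodal interactions [7], and subdiffusion for long-memory interactions that grow with distance [8]. Neither covers the bounded, oscillating interaction of Ref. [5]. In this article we determine the exponent exactly, with no variational approximation.

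We use the dimensionless variables of Ref. [5]. Once the harmonic density modes and the bath are integrated out, closed paths $\mathbf R_t$, with $0\le t\le\beta$ and $\mathbf R_0=0$, have the weight of a Brownian loop times

$$
\exp\iint W(\mathbf R_t-\mathbf R_{t'},t-t')\,dt\,dt',\qquad W(\mathbf x,\tau)=\alpha\int d^3q\;v(q)\,G_q(\tau)\cos(\mathbf q\cdot\mathbf x),
$$

$$
G_q(\tau)=\frac1\beta\sum_n\frac{e^{i\omega_n\tau}}{a_q+\gamma|\omega_n|+\omega_n^2},\qquad a_q=\chi(q^2-1)^2+\Gamma,\qquad \omega_n=\frac{2\pi n}{\beta}. \tag{1}
$$

Here $\alpha$ is the coupling, $\gamma$ the damping, $\chi$ the rigidity and $\Gamma>0$ the gap. The squared form factor $v$ of the impurity is set to one in Ref. [5]. We keep it as a cutoff: it is smooth, radial and non-negative, equals one at $q=1$, and vanishes for $q>\Lambda$.

As in Ref. [5], the mass is defined by the response of the free energy to a uniform force, $|\partial^2F/\partial f^2|=\beta^2/12M^*$. In terms of the mean square displacement $Q(t)$ along one axis, this reads

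$$
\frac1{M^*}=\frac6{\beta^2}\int_0^\beta Q(t)\,dt. \tag{2}
$$

The tail of the memory defines a number $K$ and a probability measure $m$:

$$
K=\frac{\alpha\gamma}{\pi}\int d^3q\,\frac{v(q)}{a_q^2},\qquad m(dq)=\frac{\alpha\gamma}{\pi K}\frac{v(q)}{a_q^2}\,d^3q. \tag{3}
$$

Fix $\chi$, $v$ and any positive $\gamma_0,\Gamma_0$, and let $\gamma\ge\gamma_0$, $\Gamma\le\Gamma_0$, $\beta\ge2$. The large parameter is $\lambda=\alpha/\sqrt\Gamma$, which is proportional to $\alpha/\alpha_c$. The memory time is $\theta=\gamma/\Gamma$, and $K$ is of order $\lambda\theta$.

**Effective mass.** Our main result is that, as $\lambda\to\infty$, uniformly in $\gamma$, $\Gamma$ and $\beta$,

$$
\boxed{\;\ln M^*=\min\{\ln\beta,\;s_*K\}+o(K),\qquad s_*=\frac{2\pi^2}{3}.\;} \tag{4}
$$

The upper bound is proved in Supplementary Materials 2 and 3, with error $O(K^{1/2}\ln^2K)$. The lower bound is proved in Supplementary Materials 4 and 5. Thus the self-trapped mass grows as $\beta$, not $\beta^2$, and its exponent saturates at $\ln\beta\simeq s_*K$.

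**Solvation cloud.** Define

$$
A(u)=\int m(dq)\,e^{-q^2u},\qquad \kappa(u)=-\tfrac13A'(u),\qquad A(u(s))=1-s/s_*. \tag{5}
$$

The last equation determines $u(s)$, which diverges at $s_*$. Let $\mu_B(\mathbf q)$ be the average of $e^{i\mathbf q\cdot\mathbf R_t}$ over a time interval $B$. Fix $s_0<s_*$, and let $B$ have length $2^{-j}\beta=e^{sK}$, with integer $j\ge0$ and $K^{-1/2}\le s\le s_0$. For large $\lambda$, with probability at least $1-\exp(-K^{2/3})$, there is a center $\mathbf y$ such that

$$
\int m(dq)\,\big|\mu_B(\mathbf q)e^{-i\mathbf q\cdot\mathbf y}-e^{-q^2u(s)/2}\big|^2\le C\lambda^{-1/40}. \tag{6}
$$

In this sense the cloud is a Gaussian of variance $u(s)$. The case $j=0$ describes the thermal cloud.

A heuristic argument explains both results. A cloud of variance $u$ feels an Ohmic friction $2\pi K\kappa(u)$, so it spreads according to $du/ds=1/2\pi^2\kappa$. Then $dA/ds=-1/s_*$ for any $m$, and the memory is exhausted at $s_*$. This is a one-loop flow of the kind introduced by Kosterlitz [9] for inverse-square spin chains. A proof must also exclude non-Gaussian clouds, and rare long jumps that would dominate Eq. (2).

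We do this by combining a Mermin-Wagner bound [10], based on the logarithmic profile of McBryan and Spencer [11], with Gaussian domination and chessboard estimates [12,13]. The two bounds have the same constant, and together they force the Gaussian shape. That step was suggested by the link between tangential diffusion and curvature flow [14]. Dyadic decompositions of the memory were used earlier in Ref. [8].

**$\Gamma\to0$.** Closing the gap sends $\lambda$ to infinity at *any* fixed $\alpha>0$. The measure $m$ concentrates on $q=1$, and $\int d^3q\,v/a_q^2\sim\pi^2\chi^{-1/2}\Gamma^{-3/2}$. For any limit point of $M^*$ as $\beta\to\infty$, Eqs. (4) and (5) give

$$
\ln M^*\sim\frac{2\pi^3}{3}\,\frac{\alpha\gamma}{\sqrt\chi\,\Gamma^{3/2}},\qquad u(s)\to-\ln(1-s/s_*). \tag{7}
$$

Neither expression depends on the cutoff.

In summary, the strongly coupled impurity behaves as a self-trapped particle down to temperatures $e^{-s_*K}$, to exponential accuracy. Below that scale it is a mobile particle of mass $e^{s_*K+o(K)}$. These statements concern the harmonic model (1). They do not address the neighborhood of $\alpha_c$, or the field non-linearities responsible for the soliton of Ref. [5].

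## Supplementary Materials

Throughout, $\lambda$ is large. Constants $C,c>0$ depend only on $\chi,v,\gamma_0,\Gamma_0,s_0$. Note that $\lambda$, $\theta$ and $1/\Gamma$ are all at most $CK$. Time differences are measured on the circle of length $\beta$, and "osc" is the diameter of a piece of path.

### 1. Memory kernel and reflection positivity

*Kernel.* The function $G_q$ is the $\beta$-periodization of

$$
g_q(\tau)=\frac1\pi\int_0^\infty\frac{\cos\omega\tau}{P(\omega)}\,d\omega=\frac1\pi\int_0^\infty\frac{\gamma\nu\,e^{-\nu|\tau|}\,d\nu}{(a_q-\nu^2)^2+\gamma^2\nu^2},
$$

where $P=a_q+\gamma\omega+\omega^2$. Hence $g_q$ is positive and decreasing in $|\tau|$. Two integrations by parts give
$$\pi\tau^2g_q=\gamma/a_q^2-\int_0^\infty(1/P)''\cos\omega\tau\,d\omega .$$
Direct differentiation shows that $\int|(1/P)''|\le C\gamma/a_q^2$ and $\int|(1/P)'''|\le C\gamma^2/a_q^3$. With a tilde denoting multiplication by $\pi a_q^2/\gamma$, it follows that

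$$
\alpha vG_q\,d^3q=K\tilde G_q\,m(dq),\qquad \tilde g_q(\tau)=\tau^{-2}\big[1+O(\min\{1,\theta/|\tau|\})\big]. \tag{S1}
$$

In particular $\tilde G_q\le C/\tau^2$. Also, $\tilde G_q(t-t')\ge1/2|I|^2$ for $t,t'$ in any interval $I$ of length at least $C_0\theta$, where $C_0$ is a constant chosen so that $C_0\theta\ge1$.

The same calculation gives $|\partial_a^kg_q|\le C\gamma a_q^{-2-k}\tau^{-2}$ for $k\le4$. Four integrations by parts in $\mathbf q$ then yield

$$
|\nabla\nabla W(\mathbf x,\tau)|\le C\alpha\gamma\Gamma^{-6}\,b(\mathbf x)/\tau^2\le K^6\,b(\mathbf x)/\tau^2,\qquad b(\mathbf x)=(1+|\mathbf x|)^{-4}. \tag{S2}
$$

The measure $m$ is radial, with $\int m/q\le C$ and $m(q\ge\frac12)\ge c$. For $s\le s_0$ we therefore have $u=u(s)\le C$, $\kappa(u)\ge c$, and

$$
\int m\,e^{-q^2u}(1-\cos\mathbf q\cdot\mathbf x)\ge c\min\{|\mathbf x|^2,1\},\qquad \Big|\int m\,e^{-q^2u/2}\cos\mathbf q\cdot\mathbf x\Big|\le\frac C{|\mathbf x|}. \tag{S3}
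$$

Set $\Phi_t(\mathbf q)=e^{i\mathbf q\cdot\mathbf R_t}$, regarded as a vector in $L^2(m)$ with inner product $(f,h)=\mathrm{Re}\int m\,\bar fh$. The weight (1) is proportional to $e^{-\mathcal E(\Phi)/2}$, where

$$
\mathcal E(h)=K\int m\iint\tilde G_q(t-t')\,|h_t(\mathbf q)-h_{t'}(\mathbf q)|^2\,dt\,dt'.
$$

Let $\mathcal E_I$ be the part with both times in $I$. For $|I|\ge C_0\theta$,

$$
\operatorname{avg}_{t,t'\in I}\|h_t-h_{t'}\|^2\le2\mathcal E_I(h)/K. \tag{S4}
$$

*Reflections.* Given $\mathbf R_0$ and $\mathbf R_{\beta/2}$, the two halves of the free loop are independent mirror copies. They interact through $G_q(t+t')$ with $0\le t,t'\le\beta/2$. This kernel is positive definite, being a positive mixture of $e^{-\nu(t+t')}+e^{-\nu(\beta-t-t')}$. The measure is therefore reflection positive.

Applied to an increment of the path, this gives $2Q(2t+h)\ge Q(2t)+Q(2t+2h)$. So $Q$ is concave on $[0,\beta]$, and it is symmetric about $\beta/2$. By Eq. (2),

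$$
3Q(\beta/2)/\beta\le1/M^*\le6Q(T)/T\qquad(0<T\le\beta/2). \tag{S5}
$$

Divide the circle into *blocks* of length $T=2^{-j}\beta$. For an event $E$ on a block, invariant under spatial translations and time reversal, define
$$z(E)=\mathrm{Prob}(E\text{ holds on every block})^{T/\beta}.$$
The chessboard estimate [13] states that events $E_i$ on distinct blocks occur together with probability at most $\prod_iz(E_i)$. We use three consequences:

- $\mathrm{Prob}(E)\le z(E)$.
- $z$ is subadditive.
- The event that $E$ holds on at least $N$ of the $\rho$ sub-blocks of a larger block has $z\le\binom\rho Nz(E)^N$.

In addition, $z(E)$ is at most the supremum of the probability of $E$ conditioned on the path outside the block.

Finally, $0\le\mathcal E(\Phi)\le C\lambda\beta$. Comparison with the free loop gives $z(\mathrm{osc}>x)\le Ce^{CK-cx^2}$ for blocks with length in $[1,2)$. For blocks of length $T\ge1$ this implies

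$$
z(\mathrm{osc}>K^2T)\le CTe^{-cK^4},\qquad\langle\mathrm{osc}^4\rangle\le CK^2T^4. \tag{S6}
$$

In particular $M^*\ge c/K$, by Eq. (S5).

### 2. Loss of phase coherence

Let $\langle\cdot\rangle_T$ be the average over the path on $|t|<T$, with the rest of the path held fixed. Define
$$c_q(T)=\sup|\langle\Phi_0(\mathbf q)\rangle_T|,$$
where the supremum is over the fixed part. This quantity is radial in $\mathbf q$ and non-increasing in $T$. We always take $q\le\Lambda$.

Shift the free part of the path along $h_t\mathbf e$, with $h$ real and $\mathbf e$ a unit vector. Let $S$ and $H$ be the first and second derivatives of the action, whose exponential $e^{-\text{action}}$ is the weight. Then

$$
H=\int\dot h^2+K\int m\,(\mathbf q\cdot\mathbf e)^2\iint\tilde G_q(t-t')(h_t-h_{t'})^2\cos\mathbf q\cdot(\mathbf R_t-\mathbf R_{t'}). \tag{S7}
$$

Gaussian integration by parts gives $\langle\partial O\rangle=\langle OS\rangle$, where $\partial$ is the derivative along the shift. Hence $\langle S^2\rangle=\langle H\rangle$ and $\langle S^4\rangle=3\langle S^2H\rangle$, so that $\langle S^4\rangle\le9\langle H^2\rangle$.

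*Stiffness.* Take $T,L\ge1$ and $\mathsf M=K^{200}$. Put $T_1=\mathsf MT$, $T_2=e^LT_1$ and $T'=\mathsf MT_2\le\beta/2$. Let $h=1$ for $|t|\le T_1$, $h=0$ for $|t|\ge T_2$, and $h=L^{-1}\ln(T_2/|t|)$ in between. Substituting $t=\pm e^x$ gives

$$
\iint_{\mathbb R^2}\frac{(h_t-h_{t'})^2}{(t-t')^2}\le\frac2L\int_{\mathbb R}\Big[\frac{x^2}{4\sinh^2(x/2)}+\frac{x^2}{4\cosh^2(x/2)}\Big]dx=\frac{2\pi^2}L.
$$

Write $k(t,t')=\tilde G_q(t-t')(h_t-h_{t'})^2$. Since $g_q$ and $h$ are non-negative, periodization can only decrease its integral. Splitting Eq. (S1) at $|\tau|=K^2$ and using $\int\dot h^2\le2/T_1$, we find

$$
\iint k\le\frac{2\pi^2}L\Big(1+\frac CK\Big)+\frac{CK^2}{\mathsf M},\qquad k(t,t')\le\frac C{\max\{|t|,T_1\}^2}.
$$

To average the cosine in Eq. (S7) under $\langle\cdot\rangle_{T'}$, consider $O=\int k\Phi$ for a weight $k\ge0$ supported in $|t|\le T'/2$. Suppose it has total mass $k_1$, and mass at most $k_0$ in any interval of length $2T$. In $\langle\Phi_t\bar O\rangle$, delete the part of $O$ within $T$ of $t$, condition on the path outside that interval, and restore the deleted part. This gives $|\langle\Phi_t\bar O\rangle|\le c_q(T)\langle|O|\rangle+2k_0$. Integrating against $k$ and solving the quadratic inequality,

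$$
\langle|O|\rangle\le\langle|O|^2\rangle^{1/2}\le c_q(T)k_1+\sqrt{2k_0k_1}.
$$

Pairs of times with $|t-t'|<T$, or with either time beyond $T'/2$, contribute $O(1/\mathsf M)$ to $\iint k$. For the remaining pairs, conditioning around $t$ supplies one factor $c_q(T)$. The last inequality, applied to $k(t,\cdot)$, supplies a second. Since $\int k_0(t)\,dt\le C/\mathsf M$, the Cauchy-Schwarz inequality bounds the integrated error by $C\mathsf M^{-1/2}$. Thus

$$
\langle H\rangle_{T'}\le\frac{s_*K}L\Big(1+\frac CK\Big)\int m\,q^2c_q(T)^2+K^{-98}. \tag{S8}
$$

*One step.* Let $H_0$ be any number at least as large as the right side of Eq. (S8), and take $\mathbf e=\mathbf q/q$. Multiply $\Phi_0$ by a constant phase so that $x=\langle\Phi_0\rangle_{T'}\ge0$, and set $Y=\langle\Phi_0\rangle_T$. Then
$$x^2+\langle(\mathrm{Im}\,Y)^2\rangle_{T'}\le c_q(T)^2.$$
Because $h$ is constant on $|t|\le T_1$, the terms of $S$ involving the path on $|t|<T$ are bounded by $CK/\mathsf M$. Therefore

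$$
qx=\langle\mathrm{Im}\,\Phi_0\,S\rangle=\langle\mathrm{Im}\,Y\,S\rangle+O(K/\mathsf M)\le\sqrt{(c_q(T)^2-x^2)H_0}+CK/\mathsf M.
$$

Solving for $x$ gives

$$
c_q(T')^2\le\frac{c_q(T)^2}{1+q^2/H_0}+\frac{CK}{\mathsf MH_0}. \tag{S9}
$$

*Iteration.* Let $\epsilon=K^{-1/2}$ and define

$$
d_j=\epsilon(1+\epsilon)^j,\qquad x_j(q)=\prod_{i<j}(1+q^2d_i)^{-1},\qquad L_j=1+s_*K(1+\epsilon)\,d_j\int m\,q^2x_j.
$$

Put $t_0=1$ and $t_{j+1}=\mathsf M^2e^{L_j}t_j$. As long as $d_j\le2K^{40}$ and $t_j\le\beta/2$, induction gives
$$c_q(t_j)^2\le x_j+jK^{-100}.$$
Indeed, the choice of $L_j$ makes $H_0=1/d_j$ admissible in Eq. (S9). There are $O(K^{1/2}\ln K)$ such steps. The identity $d_jq^2x_j=(1+\epsilon)(x_{j-1}-x_j)$ makes the sum of the $L_j$ telescope:

$$
\ln t_j\le s_*K\Big(1-\int m\,x_j\Big)+CK^{1/2}\ln^2K. \tag{S10}
$$

While $U_j=\sum_{i<j}d_i$ is bounded, $x_j=e^{-q^2U_j}+O(\epsilon)$. Given $s\le s_0$, take the last $j$ with $U_j\le u(s)-K^{-2/5}$, or $j=0$ if there is none. Equations (5) and (S10) show that $t_j\le e^{sK}$. Hence, for $1\le e^{sK}\le\beta/2$,

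$$
c_q(e^{sK})\le e^{-q^2u(s)/2}+K^{-1/3}. \tag{S11}
$$

If we instead continue to the first $j$ with $d_{j-1}\ge K^{40}$, we reach a time $t_*$ with

$$
\ln t_*\le s_*K+CK^{1/2}\ln^2K,\qquad c_q(t_*)^2\le q^{-2}K^{-40}+K^{-99}. \tag{S12}
$$

The second inequality applies when $t_*\le\beta/2$.

### 3. Upper bound on the mass

Define

$$
n(T)=\sup\langle b(\mathbf R_0-\mathbf y)\rangle_T,\qquad \mathcal N(T)=1+K^6\int_0^Tn,
$$

with the supremum over $\mathbf y$ and the fixed part of the path. The function $n$ is non-increasing and at most one.

First take $h_t=|t|$ on the whole circle. Equation (S2) gives $\langle H\rangle\le2\beta\mathcal N(\beta/2)$. Integration by parts and the Cauchy-Schwarz inequality give $(\beta/2)^2\le Q(\beta/2)\langle H\rangle$. By Eq. (S5),

$$
M^*\le C\mathcal N(\beta/2)\le CK^6\beta. \tag{S13}
$$

It remains to bound $\mathcal N$ when $\beta/2\ge T_*=K^{20}t_*$.

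Take $h_t=(1-2|t|/T)_+$. By Eq. (S2),

$$
|H|\le\frac CT+CK^6\int\frac{\Xi(t')\,dt'}{\max\{|t'|,T\}^2},\qquad\Xi(t')=\int_{|t|\le T/2}b(\mathbf R_t-\mathbf R_{t'})\,dt.
$$

Write $\Xi(t')^2$ as an integral over two times $t_1,t_2$. Condition first around $t_2$, with radius $\min\{|t_2-t_1|,|t_2-t'|,T/2\}$. Then condition around $t_1$, with radius $\min\{|t_1-t'|,T/2\}$. Each step gives a factor $n$ evaluated at that radius, so $\langle\Xi^2\rangle_T\le C(\int_0^Tn)^2$. Minkowski's inequality now gives $\langle H^2\rangle_T^{1/2}\le C\mathcal N(T)/T$.

The density $\varrho$ of $\mathbf R_0$ satisfies $\partial_{\mathbf e}\ln\varrho=-\langle S\,|\,\mathbf R_0\rangle$. Apply the Gagliardo-Nirenberg inequality $\|f\|_\infty\le C\|\nabla f\|_4^{3/4}\|f\|_4^{1/4}$ to $f=\varrho^{1/4}$. It gives $\|\varrho\|_\infty\le C\max_{\mathbf e}\langle S^4\rangle^{3/4}$. Since $b$ is integrable,

$$
n(T)\le C(\mathcal N(T)/T)^{3/2},\qquad\text{and so}\qquad(\mathcal N^{-1/2})'\ge-CK^6T^{-3/2}.
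$$

For the initial condition, choose a Schwartz function $\zeta\ge0$, not identically zero, with Fourier support in $q\le\Lambda$. Then $b\le C\,b*\zeta$, so Eq. (S12) gives
$$n(t_*)\le C\int_{q\le\Lambda}c_q(t_*)\,d^3q\le CK^{-20}.$$
Thus $\mathcal N(T_*)\le CK^{-14}T_*$. For $T_*\le T\le\beta/2$, integration gives

$$
\mathcal N(T)^{-1/2}\ge(cK^7-CK^6)\,T_*^{-1/2}\ge T_*^{-1/2}.
$$

So $M^*\le CT_*$. Together with Eqs. (S12) and (S13), this is the upper bound in Eq. (4).

### 4. Gaussian fluctuations

Temporarily confine the loop to a cube, and integrate $\mathbf R_0$ with Lebesgue measure. This preserves reflection positivity. Let $Z(h)$ be the partition function with weight $e^{-\mathcal E(\Phi-h)/2}$.

Reflection positivity gives $Z(h)^2\le Z(h^+)Z(h^-)$, where $h^\pm$ are the symmetric extensions of the two halves of $h$. For dyadic step functions, repeated reflection bounds $Z(h)$ by its value on constants, which is $Z(0)$ [12,13]. By continuity, $Z(h)\le Z(0)$ for all square-integrable $h$. Equivalently, every continuous real linear functional $\xi$ that vanishes on constants obeys

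$$
\langle e^{\xi(\Phi)}\rangle_{\rm cube}\le e^{\|\xi\|_*^2/2},\qquad\|\xi\|_*^2=\sup_h\xi(h)^2/\mathcal E(h).
$$

The Fourier multiplier of $\mathcal E$ is controlled by
$$\frac1{a_q}-\frac1{P(|\omega|)}\ge\frac{\gamma/a_q^2}{|\omega|^{-1}+\theta}.$$
For $\xi(h)=\int\psi(t)(f,h_t)\,dt$, with $\psi$ real and of zero mean, it follows that

$$
\|\xi\|_*^2\le\frac{\|f\|^2}{2\pi K\beta}\sum_{n\ne0}\big(|\omega_n|^{-1}+\theta\big)|\hat\psi(\omega_n)|^2. \tag{S14}
$$

Consider a sum of squares $X=\sum_i\xi_i^2$ of such functionals on a block $B$. Call $\sum_i\|\xi_i\|_*^2$ its *trace*, and say that it has *norm* at most $\nu$ if $X\le\nu\mathcal E_B$.

Suppose that on an event $E$ we have $\mathrm{osc}_B\le\ell$, and $X(\Phi)\ge x$ for some $X$ in a list of at most $\mathsf N$ such forms. The list may depend on the unit cell containing the initial point of the path on $B$. If all traces are at most $\mathsf t$ and all norms at most $\nu$, then for $\ell\ge1$ and $0<\vartheta<1$,

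$$
z(E)\le C\ell^6\,\mathsf N\exp\Big[-\frac\vartheta{2\nu}\Big(x-\frac{\mathsf t}{1-\vartheta}\Big)\Big]. \tag{S15}
$$

To prove this, let there be $n$ blocks and fix one form on each. The Gram matrix $\mathsf C$ of all their functionals, in the norm $\|\cdot\|_*$, has trace at most $n\mathsf t$. Its operator norm is at most $\nu$, because $\sum_B\mathcal E_B\le\mathcal E$. A Hubbard-Stratonovich transformation gives

$$
\Big\langle\exp\frac\vartheta{2\nu}\sum X\Big\rangle_{\rm cube}\le\det(1-\vartheta\mathsf C/\nu)^{-1/2}\le\exp\frac{\vartheta n\mathsf t}{2\nu(1-\vartheta)}.
$$

A loop that starts in the central unit cell and satisfies $E$ on every block fits in a cube of side $C\ell n$. Passing from the pinned measure to this cube costs at most its volume. There are at most $(C\ell^3\mathsf N)^n$ choices of cells and forms. Markov's inequality, followed by the $n$th root, gives Eq. (S15).

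### 5. Shape of the cloud and lower bound on the mass

*Scales.* Set

$$
w=K^{1/10},\quad r=K^{-1/10},\quad\eta=K^{-1/40},\quad\ell=e^{K^{3/5}},\quad p=e^{-K^{2/3}}.
$$

Let $T=2^{-j}\beta$ satisfy $K^{1/2}\le\ln T\le s_0K$. Choose new scales $T_0<T_1<\dots<T_{k_*}=T$, all dyadic fractions of $\beta$, with
$$C_0\theta\le T_0<2C_0\theta,\qquad w\le\ln(T_{k+1}/T_k)\le3w.$$
Blocks of length $T_k$ are said to have level $k$. Put $u_k=u(\ln T_k/K)$, and define

$$
F^u_J(\mathbf y)=\int m\,e^{-q^2u/2}\,\mathrm{Re}\big[\mu_J(\mathbf q)e^{-i\mathbf q\cdot\mathbf y}\big].
$$

The *deficit* of a level-$k$ block $J$ is $D(J)=A(u_k)-\sup F_J^{u_k}$. Note that $|D|\le1$. We prove two statements by induction, with $\varepsilon_k\le C\lambda^{-1/40}$:

- **(A$_k$)** The event that the level-$k$ sub-blocks of a level-$(k+1)$ block have mean deficit above $\varepsilon_k$ has $z\le p$.
- **(B$_k$)** The event that a level-$k$ block has $\mathrm{osc}>\ell$ has $z\le e^{-K^2}$.

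*Initial scale.* Take $\varepsilon_0=\lambda^{-1/4}$. Averaging $F_J$ over $\mathbf y=\mathbf R_t$ for $t\in J$, and using Eq. (S4), gives
$$D(J)\le\mathcal E_J(\Phi)/K+CK^{-1}\ln K.$$
A mean deficit above $\varepsilon_0$ on every level-1 block therefore forces $\mathcal E\ge c\lambda^{3/4}\beta$.

On the other hand, a free loop stays within $\lambda^{-1/4}$ of the origin with probability at least $e^{-C\sqrt\lambda\beta}$, and in that case $\mathcal E\le C\sqrt\lambda\beta$. Hence $z\le\exp(-c\lambda^{3/4}T_1)\le p$, which is (A$_0$).

*Regular blocks.* Assume (A$_k$) and (B$_{k+2}$). Let $J\subset I\subset B$ denote blocks of levels $k$, $k+1$ and $k+2$. Write

$$
u=u_k,\quad F=F^u,\quad\kappa=\kappa(u),\quad\phi=e^{-q^2u/2},\quad\delta=\frac{\ln(T_{k+1}/T_k)}K,\quad N=\frac{T_{k+2}}{T_{k+1}}\ge e^w.
$$

Call $B$ *regular* if the following five conditions hold.

1. $\mathrm{osc}_B\le\ell$.
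2. At most a fraction $K^{-2}$ of the $I$'s have mean deficit above $\varepsilon_k$.
3. $|\mu_B(\mathbf q)|\le\phi(q)+r$ for all $q\le\Lambda$.
4. $|F_J-F_B|\le r$ everywhere, for every $J$.
5. For any points $\mathbf y_I$ within distance one of a common point that lies within $K$ of the path,
$$
\operatorname{avg}_I\operatorname{avg}_{J\subset I}|\nabla F_J(\mathbf y_I)-\nabla F_I(\mathbf y_I)|^2\le(1+\eta)\,\kappa\delta/s_*.
$$

We claim that irregularity has $z\le p$. Condition 1 is covered by (B$_{k+2}$), and we assume it when treating conditions 3–5. Failure of condition 2 has $z\le(eK^2p)^{N/K^2}\ll p$.

For condition 3, Eq. (S11) bounds the modulus of the mean of $\mu_I$, conditioned on the path outside $I$, by
$$\phi+K^{-1/3}+2e^{-w}\le\phi+r/4.$$
Reveal the $I$'s one at a time. Azuma's inequality bounds the conditional probability of $|\mu_B|>\phi+r/2$ by $4e^{-cr^2N}$. Since $|\mu_B|$ is $\ell$-Lipschitz in $\mathbf q$, it suffices to test $(C\ell/r)^3$ wavevectors. The resulting $z$ is much less than $p$.

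For condition 4, Eq. (S3) shows that a violation can occur only within $K$ of the path. Round $\mathbf y$ to a grid of spacing $1/K$. Apply Eq. (S15) to $X=(F_J(\mathbf y)-F_B(\mathbf y))^2$, with $x=r^2/4$, $\vartheta=\frac12$ and $\mathsf N\le e^{6w}(C\ell K)^3$.

There are $O(w)$ dyadic generations between $J$ and $B$. The squared difference between the averages over a child and its parent is at most $C/K$ times the part of $\mathcal E$ that couples the parent's two halves. These parts are disjoint, so the Cauchy-Schwarz inequality gives $\mathsf t\le\nu\le Cw/K$. Hence $z\le\exp(CK^{3/5}-cK^{7/10})\ll p$.

For condition 5, round the $\mathbf y_I$ to the same grid. This changes the root mean square by $O(1/K)\ll\eta\sqrt\delta$, and leaves $\mathsf N\le(C\ell K)^3(CK)^{3N}$ forms. Equation (S4) gives $\nu\le C/KN$.

Each component of the gradient has a test vector with $\|f\|^2=\kappa$. For $\psi=1_J/|J|-1_I/|I|$, the average of $|\hat\psi(\omega)|^2$ over $J\subset I$ equals
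$$\mathrm{sinc}^2(\omega T_k/2)-\mathrm{sinc}^2(\omega T_{k+1}/2)\le\min\{1,\;C\omega^2T_{k+1}^2,\;C/\omega^2T_k^2\}.$$
In Eq. (S14), the term with $|\omega_n|^{-1}$ therefore sums to at most $\kappa(\delta+C/K)/2\pi^2$. The term with $\theta$ is $O(\theta/KT_k)=O(1/K)$, by Parseval's identity. Adding the three components,
$$\mathsf t\le\kappa(\delta+C/K)/s_*.$$
Take $x=(1+\eta/2)\kappa\delta/s_*$ and $\vartheta=\eta/8$. The exponent in Eq. (S15) is then at most $-c\eta^2wN=-cK^{1/20}N$. This dominates $\ln(\ell^6\mathsf N)$, and the claim follows.

*Shape of a regular block.* Put $\varepsilon=\varepsilon_k+r$, and let $\bar{\mathbf y}$ maximize $F_B$. Conditions 2 and 4 give $F_B(\bar{\mathbf y})\ge A(u)-\varepsilon$. In particular, $\bar{\mathbf y}$ lies within $C$ of the path, by Eq. (S3).

Define $\zeta=\phi-\mathrm{Re}[\mu_Be^{-i\mathbf q\cdot\bar{\mathbf y}}]$. Then $\int m\,\phi\zeta\le\varepsilon$, while condition 3 gives $\zeta\ge-r$ *pointwise*. Since $\phi\ge c$, it follows that $\int m|\zeta|\le C\varepsilon$. Using $|\mu_Be^{-i\mathbf q\cdot\bar{\mathbf y}}-\phi|^2=|\mu_B|^2-\phi^2+2\phi\zeta$, we obtain

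$$
\|\mu_Be^{-i\mathbf q\cdot\bar{\mathbf y}}-\phi\|^2\le C\varepsilon,\qquad\nabla\nabla F_B(\bar{\mathbf y})=-\kappa\mathbb 1+O(\varepsilon). \tag{S16}
$$

The error in the Hessian is linear in $\varepsilon$, which is what allows the induction to close.

All the functions $F$ have Fourier support in $q\le\Lambda$. By Bernstein's inequality, their third derivatives are bounded, and the first two derivatives of $F_J-F_B$ and $F_I-F_B$ are $O(r)$.

Equations (S3) and (S16) place the maximizers of $F_J$ and $F_I$ within $O(\varepsilon^{1/4})$ of $\bar{\mathbf y}$. In that ball the Hessians are below $-\kappa/2$, and the gradients at $\bar{\mathbf y}$ are $O(r)$. The maximizers are thus within $O(r)$ of $\bar{\mathbf y}$, where all the Hessians equal $-\kappa\mathbb 1+O(\varepsilon)$.

Let $\mathbf y_I$ maximize $F_I$, so that $\nabla F_I(\mathbf y_I)=0$. For $J\subset I$,
$$\sup F_J\le F_J(\mathbf y_I)+(1+C\varepsilon)|\nabla F_J(\mathbf y_I)|^2/2\kappa.$$
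Averaging and using condition 5,

$$
\operatorname{avg}_J\sup F_J\le\operatorname{avg}_IF_I(\mathbf y_I)+\frac\delta{2s_*}\big[1+C(\varepsilon_k+\eta)\big].
$$

Next, Eq. (5) gives $u_{k+1}-u=\delta/3s_*\kappa+O(\delta^2)$. Also, $F^{u_{k+1}}=F+\frac12(u_{k+1}-u)\nabla^2F+O(\delta^2)$. Therefore

$$
F_I^{u_{k+1}}(\mathbf y_I)\ge F_I(\mathbf y_I)-\frac\delta{2s_*}\big[1+C(\varepsilon_k+\eta)\big].
$$

The two losses of $\delta/2s_*$ add up exactly to $A(u_k)-A(u_{k+1})$. They cancel from the deficit, leaving

$$
\operatorname{avg}_ID(I)\le\operatorname{avg}_JD(J)+C\delta(\varepsilon_k+\eta).
$$

By condition 2, $\operatorname{avg}_JD(J)\le\varepsilon_k+K^{-2}$, and $K^{-2}\ll\delta\eta$. So (A$_{k+1}$) holds with $\varepsilon_{k+1}=\varepsilon_k+C\delta(\varepsilon_k+\eta)$. The $\delta$'s sum to at most $s_0$. Hence $\varepsilon_k\le C(\varepsilon_0+\eta)\le C\lambda^{-1/40}$ at all levels.

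*Long jumps.* It remains to derive (B$_k$) from the regularity estimate at levels *below* $k$. If $\ln T_k\le2K^{1/2}$, Eq. (S6) gives $\mathrm{osc}\le e^{3K^{1/2}}$, except on an event with $z\le e^{-cK^4}$.

Otherwise, let $i$ be the highest level with $\rho=T_k/T_i\ge e^{K^{1/2}}$. Then $2\le i<k$ and $\rho\le e^{2K^{1/2}}$. Cover the level-$k$ block by $2\rho-1$ windows of length $T_i$, each overlapping the next by half. The windows belong to two shifted grids, and the regularity estimate holds on both.

Two consecutive regular windows share a level-$(i-2)$ block $J$. Both of their centers $\bar{\mathbf y}$ are within $O(r)$ of the maximizer of $F_J$, so they are within distance one of each other.

Suppose that every level-$i$ block has $\mathrm{osc}\le x$, where $x\ge e^{3K^{1/2}}$, and that each grid has fewer than $K^2$ irregular windows. Assign to each regular window its center, and to each other window a point on its path. Every window lies within $Cx$ of its assigned point. Consecutive points differ by at most one if both windows are regular, and by at most $Cx$ otherwise. The level-$k$ block therefore has

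$$
\mathrm{osc}\le C(\rho+K^2x)\le K^3x.
$$

The exceptional events obey $z_k\le\rho z_i+2(\rho p)^{K^2}$. At most $s_0K^{1/2}$ such steps reduce level $k$ to the first case. Consequently,

$$
\mathrm{osc}\le e^{3K^{1/2}}K^{3s_0K^{1/2}}\le\ell,
$$

except on an event with
$$z\le e^{CK}\big(e^{-cK^4}+e^{-K^{8/3}/2}\big)\le e^{-K^2}.$$
This is (B$_k$), and the induction is complete.

*Conclusion.* Equation (S16) at the top level proves Eq. (6), since $u_{k_*-2}=u(s)+O(w/K)$.

For the mass, (B$_{k_*}$) and Eq. (S6) give

$$
Q(T)\le\ell^2+\langle\mathrm{osc}^4\rangle^{1/2}e^{-K^2/2}\le2\ell^2.
$$

If $\ln\beta\ge2K^{1/2}$, take $T$ to be the largest dyadic fraction of $\beta$ not exceeding $\min\{\beta/2,e^{s_0K}\}$, and apply Eq. (S5). For smaller $\beta$, use $M^*\ge c/K$. In both cases

$$
\ln M^*\ge\min\{\ln\beta,\,s_0K\}-CK^{3/5}.
$$

Since $s_0<s_*$ was arbitrary, this is the lower bound in Eq. (4).
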